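\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rk}{Remark}[section]
\newtheorem*{examp}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\0}{\mathbf 0}
\newcommand{\corank}{\operatorname{corank}}

\title{Khovanov--Rozansky Homology of Graph-Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph-links are classes of labeled graphs modulo moves which imitate the
Reidemeister moves on intersection graphs of chord diagrams. For every
$N=2^k$ we construct an $\mathfrak{sl}_N$ homology theory with coefficients
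modulo $2$ for all oriented graph-links, realisable or not, and prove its
invariance. Its Euler characteristic satisfies the $\mathfrak{sl}_N$ skein
relation and is the Jones polynomial for $N=2$. It follows that the HOMFLY-PT
polynomial of a classical link is determined by its graph-link, and that it
extends to all graph-links as a rational function. A deformation of the theory
gives Rasmussen-type invariants of graph-knots, which we compute for positive
graphs and apply to minimality.
\end{abstract}

\section{Introduction}

A link diagram can be encoded by a chord diagram, and a chord diagram has an
intersection graph. Ilyutko and Manturov~\cite{IM1,IM2} wrote the Reidemeister
moves in terms of this graph and let them act on all graphs, including those
which come from no chord diagram. The equivalence classes are called
\emph{graph-links}. A parallel theory for knots, based on Gauss diagrams, is
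due to Traldi and Zulli~\cite{TZ}. In both theories the Jones polynomial
survives, although there is in general no curve to draw.

The intersection graph determines a chord diagram only up to
mutation~\cite{CL}, so some invariants must be lost. Rational Khovanov homology
is one of them~\cite{Weh}. Ilyutko and Manturov asked in~\cite{IM1} how far the
Kauffman bracket of a graph can be generalised or categorified. Bloom~\cite{Bl}
and Nikonov~\cite{Nik} then constructed Khovanov homology modulo $2$ for
graph-links. Like the bracket, their construction uses only the circles of
Kauffman states, which are described by the adjacency matrix.

The next invariants, the HOMFLY-PT polynomial~\cite{HOMFLY,PT} and the
homology of Khovanov and Rozansky~\cite{KR}, seem to need much more. The skein
definition of the polynomial unknots a diagram by crossing changes, which is
impossible for a general graph-link~\cite{IM2}. Its state sums use rotation
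numbers in the plane. The Khovanov--Rozansky complex has a variable $x$ and a
potential $x^{N+1}$ on every edge of the diagram, and a graph remembers nothing
about these edges. As far as we know, no invariant of graph-links recovering the
HOMFLY-PT polynomial, or even the Alexander polynomial, has been available.

In the present paper we construct Khovanov--Rozansky homology for graph-links.
The starting point is an identity which holds in characteristic $2$ when $N$ is
a power of two:
\begin{equation}\label{eq:key}
x^{N+1}+(x+s)^{N+1}+(x+t)^{N+1}+(x+s+t)^{N+1}=s^Nt+st^N .
\end{equation}
The left-hand side is the potential of a crossing. The right-hand side involves
only \emph{differences} of edge variables, and these can be read from the
adjacency matrix. Moreover, the right-hand side is bilinear, so the potentials
of all the vertices cancel simply because the matrix is symmetric. This argument
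does not require the graph to be realisable.

We obtain a homology theory $\HH_N$ of oriented graph-links for every $N=2^k$,
$k\geqslant1$ (Theorem~\ref{th:inv}). Its Euler characteristic is the Jones
polynomial of~\cite{IM1} for $N=2$, and on classical links it is the
$\mathfrak{sl}_N$ polynomial (Theorem~\ref{th:poly}). Hence classical links
with the same oriented graph-link have the same HOMFLY-PT polynomial, even if
their graphs are connected only through non-realisable ones. The skein relation
is consistent on all graph-links (Theorem~\ref{th:homfly}). Finally, the theory
has a deformation, which gives analogues of the Rasmussen invariant~\cite{Ras1}
for graph-knots and a minimality theorem for positive graphs
(Section~\ref{sec:min}).

Our method gives no homology for other values of $N$ or in other
characteristics. The two-variable extension which we obtain is a rational
function and involves a choice, see Remark~\ref{rk:limits}. We do not decide
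whether a graph-link determines a classical link up to mutation.

\section{Preliminaries. Basic constructions}

\subsection{Labeled graphs and graph-moves}

Throughout the paper $\F$ is the field with two elements, and $I$ is the
identity matrix.

\begin{dfn}
A \emph{labeled graph} $G$ is a finite simple graph, possibly empty, each of
whose vertices has a \emph{framing} in $\F$ and a \emph{sign} `$+$' or `$-$'.
Its matrix $A=A(G)$ is the adjacency matrix over $\F$ with the framings on the
diagonal.
\end{dfn}

We give the moves of~\cite{IM1,IM2} in matrix form. Bold letters are columns,
and the block $B$ belongs to the vertices which do not take part in the move.

\begin{dfn}
$\Omega_g1$ adds or removes an isolated vertex with framing $0$ and either sign.

$\Omega_g2$ adds or removes two vertices of opposite signs:
$$
B\ \longleftrightarrow\
\begin{pmatrix}f&f&\ba^\top\\ f&f&\ba^\top\\ \ba&\ba&B\end{pmatrix},
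\qquad f\in\F .
$$

$\Omega_g3$ is the replacement
$$
\begin{pmatrix}0&1&1&\0^\top\\ 1&0&0&\ba^\top\\ 1&0&0&\bb^\top\\
\0&\ba&\bb&B\end{pmatrix}
\ \longleftrightarrow\
\begin{pmatrix}0&0&0&(\ba+\bb)^\top\\ 0&0&0&\ba^\top\\ 0&0&0&\bb^\top\\
\ba+\bb&\ba&\bb&B\end{pmatrix},
$$
where the first three signs are $(-,-,-)$ on the left and $(-,+,+)$ on the right.

$\Omega_g4$ applies to two adjacent vertices with framing $0$, joined to the
other vertices according to columns $\ba,\bb$. It replaces $B$ by
$B+\ba\bb^\top+\bb\ba^\top$, and it exchanges and reverses the two signs.

$\Omega_g4'$ applies to a vertex with framing $1$ and column $\ba$. It replaces
$B$ by $B+\ba\ba^\top$ and reverses the sign of the vertex.

A \emph{graph-link} is a class of labeled graphs modul these moves. It is a
\emph{graph-knot} if $\corank(A+I)=0$.
\end{dfn}

\begin{rk}
In~\cite{IM1} all framings are $0$, which corresponds to orientable atoms. Our
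invariants apply to that theory as a special case.
\end{rk}

\subsection{Linear diagrams and orientations}

\begin{dfn}
Let $V$ be the vertex set of $G$, and let $U=\F^V$. For $v\in V$ define linear
forms on $U$ by
$$
(\alpha_v,\beta_v)=
\begin{cases}
\bigl(x_v,(Ax)_v\bigr)&\text{if the sign of $v$ is `$+$'},\\
\bigl((Ax)_v,x_v\bigr)&\text{if the sign of $v$ is `$-$'},
\end{cases}
\qquad t_v=\alpha_v+\beta_v .
$$
The space $U$ with these forms is the \emph{linear diagram} of $G$. We call
$\alpha_v$ and $\beta_v$ the \emph{smoothings} at $v$.
\end{dfn}

This is an isotropic system of Bouchet~\cite{Bou1} with named transitions. A
state of the Kauffman bracket is a choice of one smoothing at every vertex. The
corank which counts its circles in~\cite{IM1} is the dimension of the common
kernel of the chosen forms. The graph represents a graph-knot exactly when the
$t_v$ form a basis of $U^*$.

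Choose at every vertex two of the three forms $\alpha_v,\beta_v,t_v$, and call
them $\ell_v,m_v$. Together they span $U^*$. Since $A$ is symmetric,
\begin{equation}\label{eq:iso}
\sum_v\bigl(\ell_v(x)m_v(y)+\ell_v(y)m_v(x)\bigr)=0\qquad(x,y\in U).
\end{equation}

\begin{lem}\label{lem:basis}
Let $U'$ be the common kernel of the $\ell_v$, and let $J\subset V$ index a basis
of their span. Then the forms $m_v$, $v\notin J$, restrict to a basis of $U'^*$.
\end{lem}

\begin{proof}
Their number is $\dim U'$. If all of them vanish at $x\in U'$, then
(\ref{eq:iso}) gives $\sum_{v\in J}m_v(x)\ell_v=0$. So $m_v(x)=0$ for all $v$,
and $x=0$.
\end{proof}

\begin{dfn}
An \emph{orientation} of $G$ is a choice of a smoothing $s_v$ at every vertex
such that
\begin{equation}\label{eq:or}
\sum_v s_vt_v=0
\end{equation}
as a quadratic form on $U$. A vertex is \emph{positive} if $\alpha_v$ is chosen
and \emph{negative} if $\beta_v$ is chosen. The \emph{writhe} $w(G)$ is the
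number of positive vertices minus the number of negative ones.
\end{dfn}

A positive vertex need not have the sign `$+$'. Orientations of graph-links
were also studied by Ilyutko and Safina~\cite{IS}.

\begin{lem}
A labeled graph has $2^{\corank(A+I)}$ orientations.
\end{lem}

\begin{proof}
By (\ref{eq:iso}) the quadratic form $\sum\alpha_vt_v$ has zero polarisation, so
it is the square of a linear form $\ell$. This form vanishes on the common kernel
of the $t_v$, and therefore lies in their span. Choosing $\beta_v$ on a set
$C\subset V$ adds $(\sum_{v\in C}t_v)^2$. So the orientations are the solutions
of $\sum_{v\in C}t_v=\ell$.
\end{proof}

\begin{rk}\label{rk:writhe}
A graph-knot has a unique orientation. By (\ref{eq:or}), $s_v$ is the smoothing
which vanishes on the line $\{t_u=0,\ u\ne v\}$. So the form $(Ax)_v$ is chosen
exactly when the matrix $A+I+E_{vv}$ is singular, where $E_{vv}$ is a matrix
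unit. This shows that $w(G)$ is the writhe number of~\cite{IM1}.
\end{rk}

\subsection{Link and tangle diagrams}

Let $D$ be a connected diagram of a virtual link or tangle. Virtual crossings
are ignored. A \emph{marking} puts an element of $\F$ on every edge so that the
four marks around each crossing add up to $0$. Let $U(D)$ be the space of
markings modulo the constant ones. A splitting of the four half-edges at a
crossing $v$ into two pairs gives a linear form on $U(D)$, the sum of the marks
in either pair. The $A$-smoothing, the $B$-smoothing and the two strands give
forms $\alpha_v$, $\beta_v$ and $t_v=\alpha_v+\beta_v$.

A link diagram with $n$ crossings has $\dim U(D)=n$. A tangle with $n$ crossings
and $2l>0$ ends has $\dim U(D)=n+l-1$. Since it is connected, $U(D)$ maps onto
the \emph{boundary space}, which consists of the markings of the ends with sum
$0$, modulo constants.

\begin{lem}\label{lem:diag}
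\textup{(a)} If $G$ is the intersection graph of a rotating circuit of a link
diagram $D$, then $U(D)$ is the linear diagram of $G$.

\textup{(b)} Let a link or tangle diagram be oriented, and let $s_v$ be the
oriented smoothing. Then the value of $\sum s_vt_v$ at a marking is
$(i-o)/2$ modulo $2$, where $i$ and $o$ are the numbers of incoming and outgoing
ends marked $1$. In particular, an orientation of a link orients its graph.
\end{lem}

\begin{proof}
(a) The mark jumps by the same amount $x_v$ at both passages of the circuit
through $v$, and the $x_v$ are coordinates on $U(D)$. The smoothing along the
circuit has the form $x_v$, and it is the $A$-smoothing when the sign is `$+$'.
The other smoothing joins the edge leaving the first passage to the edge entering
the second one if the framing is $0$, and to the edge leaving the second one if
the framing is $1$. Its form is the sum of the jumps in between, which is $(Ax)_v$.

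(b) We have $s_vt_v=1$ exactly when both incoming edges at $v$ carry one mark
and both outgoing edges carry the other. Then the numbers of incoming and
outgoing edges marked $1$ differ by $2$, and otherwise they are equal. Now sum
over $v$.
\end{proof}

\subsection{Graph-moves in linear terms}\label{sec:moves}

We describe each move on linear diagrams. In each case we also obtain a
bijection between the orientations of the two graphs.

\begin{enumerate}
\item
The move $\Omega_g1$ adds a coordinate $z$ on which the old forms do not depend.
The new vertex has smoothings $z$ and $0$, and $t=z$. An orientation must
choose $s=0$.

\item
For $\Omega_g2$ let $y_1,y_2$ be the new coordinates and $x$ the old ones. Put
$y=y_1+y_2$, $m=fy+\ba^\top x$ and $z=y_1+m$. The forms of the old vertices
depend only on $(x,y)$, and at $y=0$ they become the forms of the smaller graph.
The new vertices have
$$
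t_1=z,\qquad t_2=z+y,
$$
and their smoothings are $m$ and $t_i+m$. Evaluating (\ref{eq:or}) at $z=1$,
$x=0$, $y=0$, we see that there are two possibilities:
\begin{align*}
&\text{the \emph{parallel} case:} & s_i&=t_i+m, & s_1t_1+s_2t_2&=y(y+m);\\
&\text{the \emph{antiparallel} case:} & s_i&=m, & s_1t_1+s_2t_2&=ym.
\end{align*}
In both cases one new vertex is positive and the other is negative, and setting
$y=0$ orients the smaller graph. Conversely, take an orientation of the smaller
graph, and add $ym$ to the sum of $s_vt_v$ over the old vertices. The result has
zero polarisation and vanishes at $y=0$, so it is $0$ or $y^2$. Hence exactly one
of the two cases extends the orientation.

\item
For $\Omega_g3$ take the first three coordinates to be $(z,p,p')$ on the left and
$(z,z+p,z+p')$ on the right. Put $u=\ba^\top x$ and $u'=\bb^\top x$. The forms of
the other vertices are then the same on both sides and do not involve $z$. The
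pairs $(\alpha,\beta)$ at the three vertices are
$$
\begin{array}{llll}
\text{left:}&(p+p',\,z),&(z+u,\,p),&(z+u',\,p');\\
\text{right:}&(u+u',\,z),&(z+p,\,u),&(z+p',\,u').
\end{array}
$$
These are the forms of the two tangles in a third Reidemeister move. To see
this, mark the ends of the three strands by $(p',u)$, $(p,u')$ and
$(p+u,p'+u')$, which makes $p,p',u,u'$ coordinates on the boundary space. Mark
the sides of the triangle on these strands by $z+p$, $z+p'$, $z$ on the left
and by $z+u'$, $z+u$, $z$ on the right. On both sides the corner of the triangle
corresponds to $\alpha$ at the first vertex and to $\beta$ at the other two, as
the move requires.

Condition (\ref{eq:or}) at $z=1$, with all other coordinates zero, leaves four
choices of smoothings at the three vertices. By Lemma~\ref{lem:diag}(b) they are
the four choices given by orienting the strands, up to reversal of all three.
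The same orientation of the strands gives the same quadratic form on both sides.
This matches the orientations of the two graphs.

\item
The moves $\Omega_g4$ and $\Omega_g4'$ do not change the linear diagram. They
replace the coordinate $x_v$ by $(Ax)_v$ at the vertices of the move, which is
the principal pivot transform of $A$. In the case of $\Omega_g4$ the two vertices
also exchange names.
\end{enumerate}

\begin{dfn}
An \emph{oriented graph-link} is a class of oriented labeled graphs modulo the
graph-moves, with orientations matched as above.
\end{dfn}

The first and second Reidemeister moves on connected diagrams have the same
descriptions as in items 1 and 2. For the second move, $m$ is the sum of the
marks on the bigon, and $y$ is the total jump along either strand. The form $y$
is non-zero because removing the bigon lowers $\dim U(D)$ by two.

\subsection{Matrix factorisations}

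Fix $N=2^k$, $k\geqslant1$. We treat two ground rings at once: $\K=\F[h]$, and
$\K=\F$ with $h=0$. Let $\K[U]$ be the polynomial ring over $\K$ generated by the
linear forms on $U$. We give linear forms degree $2$ and $h$ degree $2N-2$. The
symbol $\{j\}$ raises degrees by $j$.

\begin{dfn}
Let $R$ be a graded polynomial ring over $\K$. A \emph{factorisation} with
\emph{potential} $W\in R$ is a graded $R$-module with an endomorphism $d$ of
degree $N+1$ such that $d^2=W$. For $a,b$ of degrees adding up to $2N+2$, the
\emph{Koszul factorisation} $[a,b]$ is $R\oplus R\theta$ with
$$
d\theta=a,\qquad d1=b\,\theta,\qquad \deg\theta=\deg a-N-1 .
$$
\end{dfn}

Potentials add under tensor products, and a factorisation with zero potential
has homology. Multiplication by $a$ and by $b$ is null-homotopic on $[a,b]$.
Exchanging the generators gives $[a,b]\cong[b,a]\{\deg\theta\}$. The following
lemma is a standard tool, compare~\cite{KR}.

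\begin{lem}\label{lem:elim}
Let $a_1,\dots,a_l$ be a regular sequence in $R$, and let $X$ be a factorisation
with potential $\sum a_ib_i$ which is free over $R$. Then the map
$$
X\otimes[a_1,b_1]\otimes\dots\otimes[a_l,b_l]\to X/(a_1,\dots,a_l)X,
\qquad\theta_i\mapsto0,
$$
induces an isomorphism in homology.
\end{lem}

\begin{proof}
Remove the factors one at a time. At each step we have a surjection
$Y\otimes[a,b]\to Y/aY$, where $a$ is not a zero divisor on $Y$. Its kernel
$aY\oplus\theta Y$ is contracted by $ay\mapsto\theta y$, $\theta y\mapsto0$.
\end{proof}

We say that the lemma \emph{eliminates} the first entries. By the symmetry of
$[a,b]$ it can eliminate second entries as well.

\section{The complex of an oriented graph}

Let $G$ be an oriented labeled graph, and let $R=\K[U]$. At a vertex with forms
$s=s_v$ and $t=t_v$ put
$$
g=g_v=h+s^{N-1}+t^{N-1},\qquad S_v=[s,\,tg],\qquad T_v=[st,\,g].
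$$
Both factorisations have potential $stg=hst+s^Nt+st^N$. There are morphisms
$$
S_v\to T_v:\ 1\mapsto t,\ \theta\mapsto\theta,\qquad\qquad
T_v\to S_v:\ 1\mapsto1,\ \theta\mapsto t\theta ,
$$
and their composition in either order is multiplication by $t$. To the vertex we
assign the two-term complex
$$
\begin{array}{ll}
S_v\{1-N\}\to T_v\{-1-N\}&\text{if $v$ is positive},\\[2pt]
T_v\{N-1\}\to S_v\{N-1\}&\text{if $v$ is negative},
\end{array}
$$
with $S_v$ in homological degree $0$. The tensor product of these complexes over
$R$ is a cube of factorisations. We call its corners \emph{resolutions}.

\begin{lem}\label{lem:pot}
The total potential of a set of vertices depends only on the quadratic form
$\sum s_vt_v$ of this set, and it does so linearly. In particular, every
resolution of $G$ has potential zero.
\end{lem}

\begin{proof}
Since $N$ is a power of two, the map $(s,t)\mapsto hst+s^Nt+st^N$ is
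$\F$-bilinear on linear forms. It is symmetric, so it factors through the
symmetric square of $U^*$, which is the space of quadratic forms. The last
assertion follows from (\ref{eq:or}).
\end{proof}

\begin{dfn}
Replace every resolution by its homology, and let $\C_N(G)$ be the total complex
of the resulting cube of graded $\K$-modules. Denote its homology by $\HH_N(G)$
if $\K=\F$, and by $\HH^h_N(G)$ if $\K=\F[h]$.
\end{dfn}

\begin{rk}
Let $G$ come from a connected classical diagram, and let $h=0$. By
Lemma~\ref{lem:diag} and (\ref{eq:key}), our cube is the reduced
Khovanov--Rozansky complex in the form given by Rasmussen~\cite{Ras2}, taken
modulo $2$.
\end{rk}

\begin{lem}\label{lem:fin}
The homology of a resolution is annihilated by $\ell^N+h\ell$ for every
$\ell\in U^*$. Hence $\C_N(G)$ is finitely generated over $\K$.
\end{lem}

\begin{proof}
Both ideals $(s,tg)$ and $(st,g)$ contain $s^N+hs$ and $t^N+ht$. The forms
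$s_v,t_v$ span $U^*$, and $\ell^N+h\ell$ is additive in $\ell$.
\end{proof}

Some resolutions are easy to compute. We list them without the shifts attached
to positive and negative vertices.

\begin{lem}\label{lem:states}
\textup{(a)} Let $U'$ be the common kernel of the $s_v$, and let $m_1,\dots,m_r$
be a basis of $U'^*$. The homology of $\bigotimes S_v$ is
$\K[U']/(m_i^N+hm_i)\{r(1-N)\}$.

\textup{(b)} A resolution with exactly one factor $T_v$ has homology free over $\K$.

\textup{(c)} Let $N=2$ and $h=0$. A resolution with $j$ factors $T_v$ has graded
dimension $q^j(q+q^{-1})^\rho$. Here $\rho$ is the corank of the state which
takes $s_v$ at the factors $S_v$ and $s_v+t_v$ at the factors $T_v$.
\end{lem}

\begin{proof}
(a) Eliminate a maximal independent set of the $s_v$. Over $\K[U']$ there remain
$r$ factors $[0,t_v^N+ht_v]$, and by Lemma~\ref{lem:basis} their forms $t_v$ are
coordinates on $U'$. Now eliminate the second entries. By additivity the ideal
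does not depend on the basis.

(b) Let $U''$ be the common kernel of the $s_u$, $u\ne v$. By (\ref{eq:or}) we
have $s_vt_v=0$ on $U''$, so one of these two forms vanishes there. Call it
$\ell_v$ and the other one $m_v$. Eliminating a maximal independent set of the
$s_u$ leaves the factor $[0,m_v^{N-1}+h]$ and some factors $[0,t_u^N+ht_u]$. By
Lemma~\ref{lem:basis} the second entries are monic polynomials in the different
coordinates on $U''$. Eliminating them gives a free $\K$-module.

(c) Here $T_v=[st,s+t]\cong[s+t,st]\{1\}$, and $st\equiv t^2$ modulo $s+t$. So
the argument of (a) applies.
\end{proof}

\section{Invariance}

\begin{theorem}\label{th:inv}
For every $N=2^k$ the graded homotopy type of the complex $\C_N(G)$ is an
invariant of oriented graph-links. In particular, $\HH_N$ and $\HH_N^h$ are
invariants.
\end{theorem}

We first reduce the problem to complexes of ordinary modules. Eliminating the
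first or the second entries at a vertex turns its complex into one of the
following, where the unnamed arrows are the natural projections:
$$
\begin{array}{lll}
\text{first, positive:}&R/(s)\{1-N\}\xrightarrow{\,t\,}R/(ts)\{-1-N\},&(1,-1-N);\\[2pt]
\text{first, negative:}&R/(ts)\{N-1\}\to R/(s)\{N-1\},&(-1,N+1);\\[2pt]
\text{second, positive:}&R/(tg)\{2-2N\}\to R/(g)\{2-2N\},&(0,0);\\[2pt]
\text{second, negative:}&R/(g)\{2\}\xrightarrow{\,t\,}R/(tg),&(0,0).
\end{array}
$$
When the entries are non-zero, each of these complexes has homology $R/(t)$. The
last column gives the homological degree and the degree of its generator.

Suppose now that $U=U_0\oplus\F$, with a coordinate $z$ on the second summand,
and that the vertices are divided into \emph{inner} and \emph{outer} ones. The
outer forms are defined on $U_0$ and give a cube $X$ of factorisations over
$\K[U_0]$. Suppose that a linear map $U_0\to P$ is given. Put $Q=\K[P]$, and
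suppose that the inner forms come from $Q[z]$ and that their total potential $W$
lies in $Q$. The map $U_0\to P$ need not be onto, so a regular sequence in $Q[z]$
need not stay regular in $R$. The next lemma deals with this.

\begin{lem}\label{lem:mod}
There is an additive functor $\Psi$ from graded $Q/(W)$-modules to complexes of
graded $\K$-modules, which depends only on $X$, $W$ and the map $U_0\to P$, and
has the following properties.

\textup{(a)} Choose the first or the second entries at each inner vertex, and
suppose that for every resolution of the inner vertices they form a regular
sequence in $Q[z]$. Let $M$ be the complex of the quotients of $Q[z]$ by these
sequences. Then $\C_N(G)$ is isomorphic to the total complex of $\Psi(M)$.

\textup{(b)} If $y\in P^*$ divides $W$ and is non-zero on $U_0$, then
$\Psi(Q/(y))$ is the complex of homologies of the cube $X/yX$.
\end{lem}

\begin{proof}
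Let $p_i$ be coordinates on $P$, and let $\bar p_i$ be their images in $\K[U_0]$.
In $\K[U_0]\otimes_\K Q$ write $W(p)+W(\bar p)=\sum(p_i+\bar p_i)w_i$ with
homogeneous $w_i$, and put
$$
X'=(X\otimes_\K Q)\otimes\bigotimes_i\,[p_i+\bar p_i,\,w_i].
$$
This is a cube of factorisations with potential $W(p)$ which are free over $Q$.
For a $Q/(W)$-module $L$, let $\Psi(L)$ be the complex of homologies of the cube
$X'\otimes_QL$.

Let $Y$ be a Koszul factorisation of $W$ over $Q$ or $Q[z]$, whose chosen entries
form a regular sequence with quotient $L$. Lemma~\ref{lem:elim}, applied to the
elements $p_i+\bar p_i$ and to this sequence respectively, shows that both maps
$$
X\otimes_QY\ \longleftarrow\ X'\otimes_QY\ \longrightarrow\ X'\otimes_QL
$$
are isomorphisms in homology. They commute with the maps of all the cubes
involved. This proves (a). For (b) take $Y=[y,W/y]$ and eliminate $y$ in
$X\otimes_QY$.
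\end{proof}

Thus a homotopy equivalence between complexes of $Q$-modules gives one between
the complexes $\C_N$. The computation for the third move below follows the
familiar one for Soergel bimodules~\cite{Rou}. We include it because we need it
in characteristic $2$.

\begin{proof}[Proof of Theorem~\ref{th:inv}]
The moves $\Omega_g4$ and $\Omega_g4'$ do not change the complex. For the others
we use the notation of Section~\ref{sec:moves}.

\begin{enumerate}
\item
Consider $\Omega_g1$. The new vertex has $s=0$, $t=z$ and $g=h+z^{N-1}$.
Eliminating its second entries tensors $\C_N(G)$ over $\K$ with one of the
complexes $\K[z]/(zg)\to\K[z]/(g)$ and $\K[z]/(g)\to\K[z]/(zg)$. Each is a split
complex of free $\K$-modules with homology $\K$ in bidegree $(0,0)$.

\item
Consider $\Omega_g2$. Take the two new vertices as the inner ones, and let
$Q=\K[m,y]$. In the parallel case use the first entries and put $e_i=s_i$. In the
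antiparallel case use the second entries and put $e_i=g_i$. In both cases $e_i$
is monic in $z$, and
$$
t_1e_1+t_2e_2=\varphi
$$
is a non-zero element of $Q$. Indeed, $\varphi=y(y+m)$ in the first case and
$\varphi=y^N+(h+m^{N-1})y$ in the second. A common factor of $t_1e_1$ and
$t_2e_2$ would divide both $\varphi$ and a monic polynomial, so they are coprime.
Hence Lemma~\ref{lem:mod}(a) applies.

One vertex is positive and the other is negative. So we may number them in such
a way that the first gives multiplication by $t_1=z$ and the second gives a
projection. Writing $M(a,b)=Q[z]/(a,b)$, we get the complex
$$
M(e_1,t_2e_2)\ \to\ M(t_1e_1,t_2e_2)\oplus M(e_1,e_2)\ \to\ M(t_1e_1,e_2).
$$
Put $\bar Q=Q/(\varphi)$. The first component of the first arrow is
$$
\bar Q[z]/(e_1)\xrightarrow{\ z\ }\bar Q[z]/(ze_1),
$$
which is a split injection. The first component of the second arrow is the
projection
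$$
\bar Q[z]/(t_2e_2)\to\bar Q[z]/(e_2),
$$
which is a split surjection. Therefore the complex is homotopy equivalent to its
homology.

For $b=e_2$ and for $b=t_2e_2$ the sequence
$$
0\to M(e_1,b)\xrightarrow{\ z\ }M(ze_1,b)\to M(z,b)\to0
$$
is exact, because $z$ and $b$ are coprime. So the homology is the kernel of
$$
M(z,t_2e_2)=Q/\bigl(y\,e_2(0)\bigr)\ \to\ Q/\bigl(e_2(0)\bigr)=M(z,e_2),
$$
which is $Q/(y)$. By the table above its generator has bidegree $(0,0)$. The
inner potential is divisible by $y$, by Lemma~\ref{lem:pot}. So
Lemma~\ref{lem:mod}(b) identifies the result with the complex of the smaller
graph.

\item
Consider $\Omega_g3$, first in the case when the two tangles are the braids
$\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1}$ and
$\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$. Let $x_1,x_2,x_3$ be the marks of the
incoming ends and $y_1,y_2,y_3$ those of the outgoing ends, so that
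$\sum x_i=\sum y_i$. The ring $Q$ of the boundary space is generated by the
differences of these marks. Let $z$ be the mark of the inner edge in the first
position. The crossings of the first braid have
$$
\begin{array}{ll}
s_1=z+x_1,&t_1=z+x_2,\\
s_2=x_3+y_3,&t_2=z+x_1+x_2+y_3,\\
s_3=z+y_1,&t_3=z+y_2 .
\end{array}
$$
We may use $t_2$ as the inner coordinate. A direct computation gives
$$
s_1t_1+s_2t_2+s_3t_3=\varepsilon:=\sum_{i<j}(x_ix_j+y_iy_j).
$$
Any three forms taken from the three different crossings are independent. So the
first entries of each resolution define a union of linear subspaces of
codimension three, and they form a regular sequence. Denote the eight quotients
by $M_{TTT},M_{TST}$ and so on. All the maps between them are projections, and
all have the same shift.

The ring $(Q/(\varepsilon))[t_2]/(s_1t_1)$ is free over $Q/(\varepsilon)$ with
basis $1,t_2$, since $s_1t_1=(t_2+x_2+y_3)(t_2+x_1+y_3)$. Its ideal generated by
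$s_2t_2$ is spanned by $s_2t_2$ and $s_2t_2^2$, or equivalently by $s_2t_2$ and
$\eta=(y_3+x_1)(y_3+x_2)(y_3+x_3)$. Hence
\begin{align*}
M_{TTT}&=Q/(\varepsilon,\eta)\oplus Q/(\varepsilon,s_2)\,t_2,\\
M_{TST}&=Q/(\varepsilon,s_2)\oplus Q/(\varepsilon,s_2)\,t_2 .
\end{align*}
The other six modules are cyclic, since $s_1$ or $s_3$ eliminates the inner
coordinate. The submodules generated by $1$ form a subcomplex. It is split in each
degree, and the quotient is the identity map of $Q/(\varepsilon,s_2)\,t_2$. So we
may pass to this subcomplex. In it, the term at $TST$ maps diagonally into
$M_{SST}\oplus M_{TSS}$, and all three modules are $Q/(\varepsilon,s_2)$.
Factoring out this term and its image, we arrive at
\begin{equation}\label{eq:r3}
Q/(\varepsilon,\eta)\to Q/J\oplus Q/J'\to Q/J_1\oplus Q/J_3\to Q/(x_1+y_1,x_3+y_3).
\end{equation}
Here all the components are projections, $J_i=(\varepsilon,x_i+y_i)$, and
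\begin{align*}
J&=\bigl((x_3+y_3)(x_2+y_3),\ (x_1+y_1)(x_1+y_2)\bigr),\\
J'&=\bigl((x_1+y_1)(x_2+y_1),\ (x_3+y_3)(x_3+y_2)\bigr).
\end{align*}
The second braid is obtained from the first by exchanging the indices $1$ and $3$
of the $x_i$ and $y_i$. This exchanges $J$ with $J'$ and $J_1$ with $J_3$. It
fixes $\varepsilon$, and it changes $\eta$ by $\varepsilon(y_1+y_3)$, because
$\eta=\varepsilon y_3+x_1x_2x_3+y_1y_2y_3$. So both braids give the complex
(\ref{eq:r3}), and Lemma~\ref{lem:mod}(a) applies.

\item
Consider $\Omega_g3$ with any other orientation. Every oriented third
Reidemeister move is a composition of oriented second moves and of the move just
treated~\cite{Pol}. One passes from one version of the third move to another by
creating a bigon, making a third move and removing a bigon. So all the
intermediate tangles are connected.

Let $P$ be the boundary space, and let $U_0\to P$ be the map given by
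$p,p',u,u'$. For each intermediate tangle $T$ take the fibre product of $U_0$ and
$U(T)$ over $P$. It carries the forms of the outer vertices and of the crossings
of $T$, and these satisfy (\ref{eq:or}) by Lemma~\ref{lem:diag}(b). So it has a
complex $\C_N$. Items 2 and 3 use only the local shape of a move, and they apply
to the moves inside $T$. The condition $y\ne0$ in item 2 holds because $U(T)\to P$
is onto for each $T$, so that removing a bigon lowers the dimension of the fibre
product by two. This completes the proof.\qedhere
\end{enumerate}
\end{proof}

\begin{rk}\label{rk:links}
The proof also applies directly to Reidemeister moves between connected oriented
virtual diagrams. Equivalent connected diagrams are equivalent through connected
ones~\cite{IM1}. So the graphs of two connected diagrams of one oriented link
have homotopy equivalent complexes.
\end{rk}

\section{The Jones and HOMFLY-PT polynomials}

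By Lemma~\ref{lem:fin} we may put
$$
P_N(G)=\sum_{i,j}(-1)^iq^j\dim\HH_N^{i,j}(G)\in\mathbb Z[q,q^{-1}],
$$
where $i$ is the homological degree. This is an invariant of oriented graph-links,
and it equals $1$ for the empty graph.

\begin{dfn}
Let $G_+$ and $G_-$ be oriented graphs which differ only in the sign of a vertex
$v$ with $s_v=x_v$, so that $v$ is positive in $G_+$ and negative in $G_-$. Let
$G_0$ be obtained by deleting $v$. We call $(G_+,G_-,G_0)$ a \emph{skein triple}.
\end{dfn}

The linear diagram of $G_0$ is the hyperplane $s_v=0$, and it inherits an
orientation. We normalise the HOMFLY-PT polynomial $P(L;\lambda,q)$ of a classical
link by the value $1$ on the unknot and by
\begin{equation}\label{eq:skein}
\lambda P(L_+)-\lambda^{-1}P(L_-)=(q-q^{-1})P(L_0).
\end{equation}

\begin{theorem}\label{th:poly}
\textup{(a)} On every skein triple, $P_N$ satisfies \textup{(\ref{eq:skein})} with
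$\lambda=q^N$.

\textup{(b)} The substitution $q=-a^2$ turns $P_2(G)$ into the Jones polynomial
$(-a)^{-3w(G)}\langle G\rangle$.

\textup{(c)} If $G$ is the graph of a connected diagram of an oriented classical
link $L$, then $P_N(G)=P(L;q^N,q)$.
\end{theorem}

\begin{proof}
(a) Let $\mathsf S$ and $\mathsf T$ be the Euler characteristics of the two faces
of the cube with factors $S_v$ and $T_v$, taken without the shifts at $v$. Then
$$
P_N(G_+)=q^{1-N}\mathsf S-q^{-1-N}\mathsf T,\qquad
P_N(G_-)=q^{N-1}(\mathsf S-\mathsf T).
$$
Eliminating $s_v$ gives $\mathsf S=P_N(G_0)$, and the relation follows.

(b) By Lemma~\ref{lem:states}(c), $P_2$ is a sum over states in which a state of
corank $\rho$ carries the factor $(q+q^{-1})^\rho=(-a^2-a^{-2})^\rho$. At a
positive vertex the smoothings $\alpha,\beta$ have weights $q^{-1},-q^{-2}$, which
are $a,a^{-1}$ times $(-a)^{-3}$. At a negative vertex they have weights $-q^2,q$,
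which are $a,a^{-1}$ times $(-a)^3$. This is the state sum of~\cite{IM1}, see
Remark~\ref{rk:writhe}.

(c) By Remark~\ref{rk:links}, $P_N$ is an invariant of oriented classical links.
A triple $L_+,L_-,L_0$ can be drawn with a connected diagram of $L_0$, by second
moves away from the crossing. A rotating circuit of that diagram is also a rotating
circuit of the other two, and the three graphs form a skein triple. So $P_N$
satisfies the relation which determines $P(L;q^N,q)$.
\end{proof}

A non-zero Laurent polynomial in $\lambda,q$ cannot vanish at $\lambda=q^N$ for
infinitely many $N$. This gives the next two statements.

\begin{cor}\label{cor:homfly}
Classical links which define the same oriented graph-link have the same HOMFLY-PT
polynomial, and hence the same Alexander polynomial.
\end{cor}

\begin{theorem}\label{th:homfly}
There is an invariant of oriented graph-links with values in
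$\mathbb Q(\lambda,q)$ which satisfies \textup{(\ref{eq:skein})} on all skein
triples and equals the HOMFLY-PT polynomial on classical links.
\end{theorem}

\begin{proof}
Take the $\mathbb Q(\lambda,q)$-vector space spanned by oriented graph-links.
Factor it by the skein relations and by the equalities between the graphs of
connected diagrams of one oriented link. Suppose that the empty graph becomes zero.
Clearing denominators, we write it, multiplied by a non-zero polynomial
$f(\lambda,q)$, as a combination of the relations with Laurent polynomial
coefficients. Applying $P_N$ gives $f(q^N,q)=0$ for all $N=2^k$, a contradiction.
So some linear functional on the quotient equals $1$ on the empty graph. It agrees
with $P$ on classical links by the argument of Theorem~\ref{th:poly}(c).
\end{proof}

\begin{rk}
Watson~\cite{Wat} found classical knots with the same Khovanov homology and
different HOMFLY-PT polynomials. By Corollary~\ref{cor:homfly} their graph-knots
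are different. So the polynomials $P_N$ separate graph-knots which the Jones
polynomial and Khovanov homology do not.
\end{rk}

\begin{examp}
Let $G$ consist of two adjacent vertices with framing $1$ and sign `$+$'. Both are
positive, with $s_1=t_2=x_1$ and $s_2=t_1=x_2$. Put
$[j]=(q^j-q^{-j})/(q-q^{-1})$. The resolution $S\otimes S$ has graded dimension
$1$, and each of the two mixed ones has $q[N-1]$. In $T\otimes T$ we eliminate
$x_1x_2$ and $x_1^{N-1}+x_2^{N-1}$ and get $q^2[2][N-1]$. Hence
$$
P_N(G)=q^{2-2N}-q^{-1-N}+q^{1-3N}.
$$
For $N=2$ this gives $a^{-4}+a^{-6}-a^{-10}$, the Jones polynomial of the virtual
trefoil.
\end{examp}

\begin{rk}\label{rk:limits}
The polynomials $P_N$ are canonical, and each is computed from $A(G)$ and the signs
by finite linear algebra. The functional in Theorem~\ref{th:homfly} involves a
choice. We do not know whether, for every graph, $P_N(G)$ is a rational function of
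$q$ and $q^N$ for large $N$, as it is in the example and for classical links.
\end{rk}

\section{Rasmussen invariants and minimal representatives}\label{sec:min}

In this section $\K=\F[h]$, and $G$ represents a graph-knot. Let $n$ be its number
of vertices, and let $r$ be the dimension of the common kernel of the $s_v$. For a
realisable graph, $r+1$ is the number of Seifert circles. We follow the scheme of
Lee~\cite{Lee} and Rasmussen~\cite{Ras1}, which was carried over to classical
$\mathfrak{sl}_N$ homology by Gornik~\cite{Gor}, Lobb~\cite{Lobb} and Wu~\cite{Wu}.

In the notation of Lemma~\ref{lem:states}(a), consider the element
$$
\xi=\prod_{i=1}^r\bigl(m_i^{N-1}+h\bigr)
$$
of the homology of $\bigotimes S_v$. In $\C_N(G)$ it has homological degree $0$ and
degree $(N-1)(r-w(G))$.

\begin{lem}\label{lem:lee}
The complex $\C_N(G)[h^{-1}]$ is the direct sum of an acyclic complex and of
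$\F[h,h^{-1}]\,\xi$ with zero differential.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fin} the operators $\iota_v=h^{-1}t_v^{N-1}$ are commuting
idempotents with $t_v\iota_v=t_v$. They split the complex. On a summand where some
$\iota_v=1$, the operator $t_v$ is invertible. Then the maps of the cube in the
direction $v$ are isomorphisms, and the summand is acyclic.

On the remaining summand all $t_v$ vanish. They span $U^*$, so all linear forms
vanish, and $g_v=h$ is invertible. Since $g_v$ annihilates the homology of every
resolution containing $T_v$, only $\bigotimes S_v$ contributes. Its contribution is
the image of the idempotent $h^{-r}\xi$, and it has rank one.
\end{proof}

\begin{dfn}
By Lemma~\ref{lem:lee}, the quotient of $\HH_N^h(G)$ by its torsion is a free
$\F[h]$-module of rank one. Define the integer $\sigma_N(G)$ by requiring the
generator to have degree $-(N-1)\sigma_N(G)$.
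\end{dfn}

By Theorem~\ref{th:inv}, $\sigma_N$ is an invariant of graph-knots. It is zero for
the empty graph. Changing the sign of a vertex leaves all the forms $s_v,t_v$ as
they are and turns a positive vertex into a negative one, or conversely.

\begin{theorem}\label{th:ras}
\textup{(a)} If $G_-$ is obtained from $G_+$ by changing the sign of a positive
vertex, then $0\leqslant\sigma_N(G_+)-\sigma_N(G_-)\leqslant2$.

\textup{(b)} If all vertices of $G$ are positive, then $\sigma_N(G)=n-r$.

\textup{(c)} In general, $w(G)-r\leqslant\sigma_N(G)\leqslant n-r$.
\end{theorem}

\begin{proof}
(a) The resolutions containing $S_v$ form a quotient complex of $\C_N(G_+)$ and a
subcomplex of $\C_N(G_-)$. The identity on them, extended by zero, is a chain map
$\C_N(G_+)\to\C_N(G_-)$ of degree $2(N-1)$. Multiplication by $g_v$ on them, extended
by zero, is a map $\C_N(G_-)\to\C_N(G_+)$ of degree $0$. It is a chain map because
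$g_v$ annihilates the homology of the resolutions containing $T_v$. These maps send
$\xi$ to $\xi$ and to $h\xi$, so they are non-zero modulo torsion. Comparing the
degrees of the generators gives the two inequalities.

(b) The complex starts in homological degree $0$. So its homology there is a
submodule of the free module of Lemma~\ref{lem:states}(a), and it has rank one. The
differential of $\xi$ is a torsion element by Lemma~\ref{lem:lee}, and it lies in a
free module by Lemma~\ref{lem:states}(b). Hence $\xi$ is a cycle. It is not divisible
by $h$, so it is the generator, and $\sigma_N(G)=w(G)-r=n-r$.

(c) Make the $(n-w(G))/2$ negative vertices positive, and apply (a) and (b).
\end{proof}

\begin{cor}\label{cor:min}
Let all vertices of $G$ be positive. Then $n-r$ is least among the representatives of
the graph-knot. In particular, if $r=0$, no representative has fewer than $n$
vertices. A sequence of graph-moves and sign changes which takes $G$ to the empty
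graph contains at least $(n-r)/2$ sign changes.
\end{cor}

\begin{examp}
Take a simple graph with $n$ vertices and an odd number of perfect matchings. Give
every vertex the framing $1$ and the sign `$+$'. The matrix $A+I$ is alternating with
non-zero Pfaffian, so we get a graph-knot. The choice $s_v=x_v$ is its orientation,
all vertices are positive, and $r=0$. Thus $\sigma_N=n$ for every $N$, and the graph is
minimal. The wheel with five spokes has five perfect matchings, so it gives a graph-knot
with $\sigma_N=6$. This wheel is not the intersection graph of any chord
diagram~\cite{Bou2}.
\end{examp}

\begin{thebibliography}{FYHLMO}

\bibitem[Bl]{Bl}
J.\,M.~Bloom, Odd Khovanov homology is mutation invariant (2010),
\emph{Math.\ Res.\ Lett.}, \textbf{17}, pp.\ 1--10.

\bibitem[Bou1]{Bou1}
A.~Bouchet, Isotropic systems (1987), \emph{European J.\ Combin.}, \textbf{8},
pp.\ 231--244.

\bibitem[Bou2]{Bou2}
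A.~Bouchet, Circle graph obstructions (1994), \emph{J.\ Combin.\ Theory B},
\textbf{60}, pp.\ 107--144.

\bibitem[CL]{CL}
S.\,V.~Chmutov, S.\,K.~Lando, Mutant knots and intersection graphs (2007),
\emph{Algebr.\ Geom.\ Topol.}, \textbf{7}, pp.\ 1579--1598.

\bibitem[FYHLMO]{HOMFLY}
P.~Freyd, D.~Yetter, J.~Hoste, W.\,B.\,R.~Lickorish, K.~Millett, A.~Ocneanu,
A new polynomial invariant of knots and links (1985),
\emph{Bull.\ Amer.\ Math.\ Soc.}, \textbf{12}, pp.\ 239--246.

\bibitem[Gor]{Gor}
B.~Gornik, Note on Khovanov link cohomology, arXiv:math/0402266.

\bibitem[IM1]{IM1}
D.\,P.~Ilyutko, V.\,O.~Manturov, Introduction to graph-link theory,
arXiv:0810.5522.

\bibitem[IM2]{IM2}
D.\,P.~Ilyutko, V.\,O.~Manturov, Graph-links, arXiv:1001.0384.

\bibitem[IS]{IS}
D.\,P.~Ilyutko, V.\,S.~Safina, Graph-links: nonrealizability, orientation, and
Jones polynomial (2016), \emph{J.\ Math.\ Sci.}, \textbf{214}.

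\bibitem[KR]{KR}
M.~Khovanov, L.~Rozansky, Matrix factorizations and link homology (2008),
\emph{Fund.\ Math.}, \textbf{199}, pp.\ 1--91.

\bibitem[Lee]{Lee}
E.\,S.~Lee, An endomorphism of the Khovanov invariant (2005),
\emph{Adv.\ Math.}, \textbf{197}, pp.\ 554--586.

\bibitem[Lob]{Lobb}
A.~Lobb, A slice genus lower bound from $sl(n)$ Khovanov--Rozansky homology (2009),
\emph{Adv.\ Math.}, \textbf{222}, pp.\ 1220--1276.

\bibitem[Nik]{Nik}
I.\,M.~Nikonov, Khovanov homology of graph-links (2012), \emph{Sb.\ Math.},
\textbf{203}, pp.\ 1196--1210.

\bibitem[Pol]{Pol}
M.~Polyak, Minimal generating sets of Reidemeister moves (2010),
\emph{Quantum Topol.}, \textbf{1}, pp.\ 399--411.

\bibitem[PT]{PT}
J.\,H.~Przytycki, P.~Traczyk, Invariants of links of Conway type (1987),
\emph{Kobe J.\ Math.}, \textbf{4}, pp.\ 115--139.

\bibitem[Ras1]{Ras1}
J.~Rasmussen, Khovanov homology and the slice genus (2010),
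\emph{Invent.\ Math.}, \textbf{182}, pp.\ 419--447.

\bibitem[Ras2]{Ras2}
J.~Rasmussen, Some differentials on Khovanov--Rozansky homology (2015),
\emph{Geom.\ Topol.}, \textbf{19}, pp.\ 3031--3104.

\bibitem[Rou]{Rou}
R.~Rouquier, Categorification of $\mathfrak{sl}_2$ and braid groups (2006),
\emph{Contemp.\ Math.}, \textbf{406}, pp.\ 137--167.

\bibitem[TZ]{TZ}
L.~Traldi, L.~Zulli, A bracket polynomial for graphs, arXiv:0808.3392.

\bibitem[Wat]{Wat}
L.~Watson, Knots with identical Khovanov homology (2007),
\emph{Algebr.\ Geom.\ Topol.}, \textbf{7}, pp.\ 1389--1407.

\bibitem[Weh]{Weh}
S.~Wehrli, Khovanov homology and Conway mutation, arXiv:math/0301312.

\bibitem[Wu]{Wu}
H.~Wu, On the quantum filtration of the Khovanov--Rozansky cohomology (2009),
\emph{Adv.\ Math.}, \textbf{221}, pp.\ 54--139.

\end{thebibliography}
\end{document}
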